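\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Fla}{{\rm F\ell}(a,n)}
\newcommand{\Fl}{{\rm F\ell}}
\newcommand{\bull}{_{\bullet}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tQ}{\tilde{Q}}
\newcommand{\tal}{\tilde{\alpha}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mult}{Mult}

\begin{document}

\title[A noncrossing product formula for $H^*(\Fla)$]{A noncrossing product formula in the cohomology of flag varieties}
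\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Richmond's Horn recursion says that a structure coefficient $c$ of the Belkale--Kumar product on a type A flag variety is nonzero exactly when certain Grassmannian coefficients $c_{i,j}$ are all nonzero. We determine the relation between the values of these numbers. The formula $c=\prod c_{i,j}$ stated by Knutson and Purbhoo is not correct in general. We show that $c$ and the $c_{i,j}$ are products of multinomial coefficients attached to a single family of weighted noncrossing polygons, and that every such family occurs. The ratio $c/\prod c_{i,j}$ is computed by a Horn recursion.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_{w^1},\ldots,X_{w^s}$ be Schubert varieties in a complex flag variety, with codimensions adding up to its dimension. Then
\begin{equation}\label{eq_product}
\prod_{k=1}^s[X_{w^k}]=c\,[pt]
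\end{equation}
for an integer $c\geq 0$, called the structure coefficient of $(w^1,\ldots,w^s)$. On a Grassmannian, the non-vanishing of $c$ is decided by Horn's recursive inequalities. This is due to Klyachko~\cite{Kly98} and Knutson and Tao~\cite{KT99}, and a geometric proof was given by Belkale~\cite{Be06}.

Richmond~\cite{Ri09} extended the recursion to type A partial flag varieties, for the tuples which are Levi-movable in the sense of Belkale and Kumar~\cite{BK06}. He also wrote $c$ as a product of Grassmannian coefficients. The Grassmannians in his product formula differ from those in his recursion. In this paper we find exactly how $c$ depends on the Grassmannians of the recursion, which sharpens both of his theorems. We keep his setting, so all results concern Levi-movable tuples in type A.

\subsection{A product formula for partial flag varieties}
Let $a=\{0<a_1<\cdots<a_r<n\}$, and set $a_0=0$ and $a_{r+1}=n$. Divide $[n]:=\{1,\ldots,n\}$ into the blocks $A_i:=\{a_{i-1}+1,\ldots,a_i\}$, and let $b_i:=|A_i|$. The variety $\Fla$ consists of the flags $V_1\subset\cdots\subset V_r\subset\CC^n$ with $\dim V_i=a_i$. Its Schubert varieties are indexed by the set $S_n(a)$ of permutations which increase on every block.

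For $w\in S_n(a)$ and $I\subseteq[r+1]$, let $w_I$ be the permutation whose entries have the same relative order as the entries of $w$ in the positions $\bigcup_{i\in I}A_i$. It indexes a Schubert variety in the flag variety with block sizes $(b_i)_{i\in I}$. We write $w_{i,j}$ for $w_{\{i,j\}}$. Levi-movability, or $L$-movability, is recalled in Section~\ref{SECTION_PRELIM}. We use it only through the following result.

\begin{thm}[Richmond {\cite[Theorem 2]{Ri09}}]\label{Thm_Richmond}
The tuple $(w^1,\ldots,w^s)\in S_n(a)^s$ is $L$-movable if and only if, for all $i<j$, the product $\prod_k[X_{w^k_{i,j}}]$ is a nonzero multiple of the point class in $H^*(\Gr(b_i,b_i+b_j))$.
\end{thm}

Fix an $L$-movable tuple. Every induced tuple $(w^1_I,\ldots,w^s_I)$ is then Levi-movable, and we denote its structure coefficient by $c_I$. Thus $c=c_{[r+1]}$, the $c_{i,j}$ are Littlewood--Richardson numbers, and $c_I=1$ for $|I|\leq1$. Knutson and Purbhoo~\cite[Theorem 3]{KP11} state, for $s=3$, that
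\begin{equation}\label{eq_KP}
c=\prod_{i<j}c_{i,j}.
\end{equation}
They also record that Ressayre had conjectured a factorization of this kind. The next example shows that \eqref{eq_KP} needs a correction. It does not affect the puzzle rule of \cite{KP11}, whose proof does not use \eqref{eq_KP}.

\begin{example}\label{Ex_counter}
Let $n=9$, $a=\{3,6\}$ and
$$w^1=w^2=w^3=(3,6,9,\ 2,5,8,\ 1,4,7).$$
Each $w^k_{i,j}$ equals $(2,4,6,1,3,5)$, which corresponds to the partition $(2,1)$ in $\Gr(3,6)$. Hence the triple is $L$-movable and every $c_{i,j}$ equals $c_{21,21}^{321}=2$. The image of $X_{w^k}$ in $\Gr(3,9)$ corresponds to the partition $(4,2)$. So \cite[Theorem 3]{Ri09} gives
$$c=c_{42,42}^{642}\cdot c_{21,21}^{321}=3\cdot2=6,$$
while the right side of \eqref{eq_KP} is $8$.
\end{example}

For $m\in\ZZ_{\geq0}^p$ and $I\subseteq[p]$, define the multinomial coefficient
$$\Mult_I(m):=\frac{(\sum_{i\in I}m_i)!}{\prod_{i\in I}m_i!}.$$
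The support of $m$ is the set of $i$ with $m_i\neq0$. Families of vectors may contain repetitions.

\begin{definition}\label{def_noncrossing}
Two subsets of $[p]$ are \textbf{noncrossing} if, for some $x\leq y$, one of them lies in the closed interval $[x,y]$ and the other is disjoint from the open interval $(x,y)$. A finite family of vectors in $\ZZ_{\geq0}^p$ is \textbf{noncrossing} if the supports of any two of its members are noncrossing.
\end{definition}

If $1,\ldots,p$ are placed in order around a circle, then the supports of a noncrossing family span polygons and chords, none of which cuts through another. They may share vertices and sides.

Let $\mu_i$ be the codimension of a general $GL_{b_i}$-orbit in the variety of $s$-tuples of complete flags in $\CC^{b_i}$. For $s=3$ we have $\mu_i=\binom{b_i-1}{2}$. Our first main result is the following.

\begin{thm}\label{Thm_main}
Let $(w^1,\ldots,w^s)\in S_n(a)^s$ be $L$-movable. There is a finite family $\M$ of vectors in $\ZZ_{\geq0}^{r+1}$ with the following properties.
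\begin{enumerate}
\item[(i)] For every $I\subseteq[r+1]$, we have $c_I=\prod_{m\in\M}\Mult_I(m)$.
\item[(ii)] The family $\M$ is noncrossing.
\item[(iii)] Let $\M_{\geq3}$ consist of the members with at least three nonzero entries. Then $\sum_{m\in\M_{\geq3}}m_i\leq\mu_i$ for every $i$.
\end{enumerate}
In particular,
\begin{equation}\label{eq_corrected}
c=\prod_{i<j}c_{i,j}\cdot\prod_{m\in\M_{\geq3}}\frac{\Mult_{[r+1]}(m)}{\prod_{i<j}\binom{m_i+m_j}{m_i}}.
\end{equation}
\end{thm}

In Example~\ref{Ex_counter}, the family consists of the vector $(1,1,1)$. In general, $\M_{\geq3}$ is found by checking which Horn inequalities are equalities, and no intersection number has to be computed. This is explained in Section~\ref{SUB_HORN}.

\subsection{The possible structure coefficients}
Our second main result is the converse. It shows that parts (i) and (ii) of Theorem~\ref{Thm_main} describe all systems of numbers $(c_I)$ which come from Levi-movable tuples.

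\begin{thm}\label{Thm_converse}
Let $r\geq1$ and let $\M$ be any noncrossing family in $\ZZ_{\geq0}^{r+1}$. There is an $r$-step flag variety with an $L$-movable triple such that $c_I=\prod_{m\in\M}\Mult_I(m)$ for every $I\subseteq[r+1]$.
\end{thm}

We list some consequences which do not mention $\M$.

\begin{cor}\label{Cor_general}
Let $(w^1,\ldots,w^s)$ be $L$-movable.
\begin{enumerate}
\item[(i)] For every forest $F$ on the vertex set $[r+1]$, we have
$$\prod_{\{i,j\}\in F}c_{i,j}\ \leq\ c\ \leq\ \prod_{i<j}c_{i,j}.$$
\item[(ii)] Equation \eqref{eq_KP} holds if and only if $c_{\{i,j,k\}}=c_{i,j}c_{i,k}c_{j,k}$ for all $i<j<k$. For $s=3$, it holds if at most two of the $b_i$ exceed $2$, and hence whenever $n\leq8$.
\item[(iii)] Suppose that $i<j<k<l$, $c_{i,k}>1$ and $c_{j,l}>1$. Then all six coefficients indexed by pairs in $\{i,j,k,l\}$ exceed $1$, and \eqref{eq_KP} fails. When \eqref{eq_KP} holds, at most $2r-1$ of its $\binom{r+1}{2}$ factors differ from $1$.
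\item[(iv)] If $r=2$, there are integers $x,y,z\geq0$ such that
$$c=c_{1,2}\,c_{1,3}\,c_{2,3}\cdot\frac{(x+y+z)!\,x!\,y!\,z!}{(x+y)!\,(x+z)!\,(y+z)!}.$$
\end{enumerate}
\end{cor}

Richmond~\cite[Corollary 4]{Ri09} proved that $c=1$ on the complete flag variety, and Francone and Ressayre~\cite{FR23} proved this in all types. For slightly larger blocks we obtain the following.

\begin{cor}\label{Cor_small}
Let $(w^1,\ldots,w^s)$ be $L$-movable. Suppose that $s=3$ and all $b_i\leq3$, or that $s=4$ and all $b_i\leq2$. Then there is a noncrossing set partition of $[r+1]$ such that $c_{i,j}=2$ if $i$ and $j$ lie in the same part, $c_{i,j}=1$ otherwise, and $c=\prod|C|!$, the product being over the parts $C$. The largest possible value of $c$ for $s=3$ is $(r+1)!$.
\end{cor}

The proofs use representations of quivers. The translation to quivers and the multiplicative formula \eqref{eq_merge} are known; see Derksen and Weyman~\cite{DW11} and Ressayre~\cite{Re11}. For the analogue of \eqref{eq_merge} in all types see \cite{Ri12,Re11}, and for recent work on flags in general representations see Fei~\cite{Fe26}. Our main tool is the stable decomposition of \cite{DW11}. The closest earlier result is the factorization of Littlewood--Richardson numbers on the facets of the Horn cone~\cite{KTT09,DW11}, which amounts to the case $c_{1,2}=1$ of Corollary~\ref{Cor_general}(iv). Example~\ref{Ex_counter} is built from multiples of an isotropic root, an idea used by Derksen to produce Schubert problems with small Galois groups~\cite{Va06}.

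Our argument removes the last block and passes to a new quiver, whose vertices are the stable factors of the other blocks. This gives part (i) of Theorem~\ref{Thm_main} by induction. Part (ii) comes from the signature of the Euler form, together with an orthogonality statement, Lemma~\ref{Lemma_key}.

\section{Preliminaries on flag varieties and quivers}\label{SECTION_PRELIM}

For a complete flag $F\bull$ in $\CC^n$ and $w\in S_n(a)$, the Schubert variety $X_w$ is the closure of the cell
$$X_w^\circ(F\bull):=\{V\bull\in\Fla\ |\ \dim(V_i\cap F_j)=\#\{t\leq a_i: w(t)\leq j\}\ \ \forall\, i,j\}.$$
Its codimension is the number of pairs $t<t'$ in different blocks with $w(t)<w(t')$. Write $\Fla=SL_n/P$, let $L$ be the standard Levi subgroup of $P$, and take $F\bull$ to be the standard flag. A tuple whose codimensions add up to $\dim\Fla$ is \emph{$L$-movable} if general $L$-translates of the varieties $(w^k)^{-1}X_{w^k}$ are transverse at $eP$.

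\subsection{Orthogonal sequences}
All quivers are finite and have no oriented cycles, and all representations are finite dimensional over $\CC$. Let $Q$ be a quiver with vertex set $Q_0$. We write $\Rep(\alpha)$ for the space of representations of dimension $\alpha\in\ZZ_{\geq0}^{Q_0}$. The Euler form is
$$\langle\alpha,\beta\rangle:=\sum_{u\in Q_0}\alpha(u)\beta(u)-\sum_{u\to v}\alpha(u)\beta(v),$$
and we set $q(\alpha):=\langle\alpha,\alpha\rangle$. The groups $\Ext^k$ vanish for $k\geq2$, and we write $\Ext$ for $\Ext^1$. If $M$ and $B$ have dimensions $\alpha$ and $\beta$, then
$$\langle\alpha,\beta\rangle=\dim\Hom(M,B)-\dim\Ext(M,B).$$
Let $\ext(\alpha,\beta)$ be the dimension of $\Ext(M,B)$ for a general pair $(M,B)$. Let $\mu(\alpha)$ be the codimension of a general isomorphism class in $\Rep(\alpha)$. For general $M\in\Rep(\alpha)$ we have
\begin{equation}\label{eq_mu}
\mu(\alpha)=\dim\End(M)-q(\alpha).
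\end{equation}

We write $M\perp B$ if $\Hom(M,B)=\Ext(M,B)=0$. We write $\alpha\perp\beta$ if this holds for one pair of these dimensions, and hence for a general pair. This relation is preserved by sums in either argument. A sequence $(\alpha_1,\ldots,\alpha_p)$ is \emph{orthogonal} if $\alpha_i\perp\alpha_j$ for all $i<j$. Zero terms are allowed.

We use Schofield's theorem~\cite[Theorem 3.3]{Sc92} that the following are equivalent: $\ext(\alpha,\beta)=0$; a general representation of dimension $\alpha+\beta$ has a subrepresentation of dimension $\alpha$; every representation of dimension $\alpha+\beta$ has one.

A \emph{filtration of type} $(\alpha_1,\ldots,\alpha_p)$ of $M$ is a chain of subrepresentations $0=M_0\subseteq\cdots\subseteq M_p=M$ with $\dim M_i/M_{i-1}=\alpha_i$.

\begin{lemma}\label{Lemma_filtration}
Suppose that $\ext(\alpha_i,\alpha_j)=0$ for $i<j$, and let $\alpha=\sum\alpha_i$. Let $U\subseteq\prod_i\Rep(\alpha_i)$ be a nonempty open set which is closed under isomorphism. Then a general $M\in\Rep(\alpha)$ has a filtration of type $(\alpha_1,\ldots,\alpha_p)$ with subquotients in $U$. If the sequence is orthogonal, then $M$ has finitely many filtrations of this type, and all of them have subquotients in $U$.
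\end{lemma}

\begin{proof}
The pairs consisting of $M$ and a filtration form a vector bundle $Y$ over a product of flag varieties. So $Y$ is irreducible, and
$$\dim Y=\dim\Rep(\alpha)+\sum_{i<j}\langle\alpha_i,\alpha_j\rangle.$$
By Schofield's theorem and induction on $p$, the map $Y\to\Rep(\alpha)$ is onto. The pairs with subquotients in $U$ form a dense open subset of $Y$, which gives the first claim. In the orthogonal case $\dim Y=\dim\Rep(\alpha)$. Hence the general fiber is finite and misses the complement of this open subset.
\end{proof}

For an orthogonal sequence, let $N(\alpha_1,\ldots,\alpha_p)\geq1$ be the number of filtrations of this type of a general representation. For $I\subseteq[p]$, let $N_I$ be the corresponding number for the subsequence $(\alpha_i)_{i\in I}$, and let $\alpha_I:=\sum_{i\in I}\alpha_i$. Lemma~\ref{Lemma_filtration}, applied to the coarser sequence, shows that
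\begin{equation}\label{eq_merge}
N(\alpha_1,\ldots,\alpha_p)=N(\alpha_1,\ldots,\alpha_i+\cdots+\alpha_j,\ldots,\alpha_p)\cdot N(\alpha_i,\ldots,\alpha_j).
\end{equation}

Let $\SI(\alpha)_\sigma$ be the space of polynomial semi-invariants of weight $\sigma$ on $\Rep(\alpha)$. For $\alpha\perp\beta$, the theorem of Derksen, Schofield and Weyman~\cite{DSW07} and the reciprocity of \cite{DW00} state that
\begin{equation}\label{eq_DSW}
N(\alpha,\beta)=\dim\SI(\alpha)_{-\langle\cdot,\beta\rangle}=\dim\SI(\beta)_{\langle\alpha,\cdot\rangle}.
\end{equation}
If there is a dense orbit, all weight spaces have dimension at most one. Hence $N(\alpha,\beta)=1$ if $\mu(\alpha)=0$ or $\mu(\beta)=0$.

\subsection{Star quivers and Levi-movability}
Fix $\ell\geq1$. The star quiver has $s$ arms
$$(k,1)\to(k,2)\to\cdots\to(k,\ell),\qquad k\in[s],$$
whose last vertices are identified to a single vertex $o$. For $x\in[\ell]^s$, let $E_x$ be the representation which is $\CC$ at $(k,t)$ for $t\geq x_k$ and zero elsewhere, with identity maps between the nonzero spaces. Let $\epsilon_x$ be its dimension vector. Then
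\begin{equation}\label{eq_points}
\langle\epsilon_x,\epsilon_y\rangle=1-\#\{k\ |\ x_k<y_k\},
\end{equation}
and $\Hom(E_x,E_y)=0$ if $x_k<y_k$ for some $k$.

Call a dimension vector \emph{increasing} if it is a sum of vectors $\epsilon_x$. It determines, for each $k$, the multiset of $k$th coordinates of these points $x$. A general representation of increasing dimension has injective maps, so it is a vector space with $s$ general partial flags.

Let $\alpha_1,\ldots,\alpha_{r+1}$ be nonzero and increasing, and put $b_i=\alpha_i(o)$. We associate a tuple $(w^1,\ldots,w^s)\in S_n(a)^s$ to this sequence. Write the $k$th coordinates belonging to $\alpha_i$ in the positions $A_i$, in weakly increasing order. Let $w^k$ rank the resulting $n$ numbers from smallest to largest. Ties inside a block are ranked from left to right. In a tie between different blocks, the later block gets the smaller rank.

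The subsequence indexed by $I$ gives the tuple $(w^1_I,\ldots,w^s_I)$. Every tuple arises from this construction: take $\ell=n$ and
\begin{equation}\label{eq_dictionary}
\alpha_i=\sum_{t\in A_i}\epsilon_{(w^1(t),\ldots,w^s(t))}.
\end{equation}
For this choice, a general representation of dimension $\alpha_i$ consists of $s$ complete flags in $\CC^{b_i}$. Hence $\mu(\alpha_i)=\mu_i$.

\begin{prop}\label{Prop_dictionary}
A sequence of nonzero increasing vectors is orthogonal if and only if the associated tuple is $L$-movable. In this case $N_I=c_I$ for all $I$.
\end{prop}

\begin{proof}
By \eqref{eq_points}, for $i<j$ we have
$$\langle\alpha_i,\alpha_j\rangle=b_ib_j-\sum_{k=1}^s\codim X_{w^k_{i,j}}.$$
By Theorem~\ref{Thm_Richmond}, both conditions in the statement force these numbers to vanish. So we assume that they do.

Let $M$ be general of dimension $\sum\alpha_i$. Call a filtration of type $(\alpha_1,\ldots,\alpha_{r+1})$ \emph{strict} if its subquotients have injective maps. Strict filtrations correspond to the flags $V\bull$ in $M(o)$ with
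$$\dim(V_i\cap M(k,t))=(\alpha_1+\cdots+\alpha_i)(k,t)\qquad\forall\, i,k,t.$$
For fixed $k$, these equations define an orbit of the stabilizer of the $k$th partial flag. The Schubert cells in this orbit correspond to the ways of breaking ties between blocks, and the dense cell is $X^\circ_{w^k}$. By Kleiman's transversality theorem~\cite{Kl74}, $M$ has exactly $c$ strict filtrations.

Apply this to the pair $(\alpha_i,\alpha_j)$. Schofield's theorem and Lemma~\ref{Lemma_filtration} show that $c_{i,j}\neq0$ if and only if $\alpha_i\perp\alpha_j$. The first claim now follows from Theorem~\ref{Thm_Richmond}. For an orthogonal sequence, all filtrations of $M$ are strict by Lemma~\ref{Lemma_filtration}. The same holds for subsequences, which proves the second claim.
\end{proof}

\subsection{Stable decompositions}
Fix a dimension vector $\beta$. Following King~\cite{Ki94}, call $M$ \emph{$\beta$-semistable} if $\langle\dim M,\beta\rangle=0$ and $\langle\dim M',\beta\rangle\geq0$ for every subrepresentation $M'$. If $M\perp B$ and $\dim B=\beta$, then $M$ is $\beta$-semistable, because $\Ext(M',B)$ is a quotient of $\Ext(M,B)$.

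The $\beta$-semistable representations form an abelian subcategory closed under kernels, cokernels and extensions. Its simple objects are called \emph{$\beta$-stable}. The \emph{factors} of a semistable representation are its Jordan--H\"older factors in this category. Stability is an open condition.

The dimension vector $\gamma$ of a stable representation satisfies $\mu(\gamma)=1-q(\gamma)$. It is \emph{real} if $q(\gamma)=1$, \emph{imaginary} if $q(\gamma)\leq0$, and \emph{isotropic} if $q(\gamma)=0$. Up to isomorphism, there is one stable representation of dimension $\gamma$ in the real case, and there are infinitely many in the imaginary case.

Suppose that $\alpha\perp\beta$, and that a general representation of dimension $\alpha$ has $n_\gamma$ factors of dimension $\gamma$. The expression $\alpha=\sum n_\gamma\gamma$ is the \emph{$\beta$-stable decomposition} of $\alpha$. We say that $\gamma$ \emph{occurs} in $\alpha$ if $n_\gamma>0$. We need the following results from \cite[Sections 3 and 4]{DW11}.

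\begin{thm}[Derksen--Weyman]\label{Thm_DW}
Let $\alpha\perp\beta$, let $\alpha=\sum n_\gamma\gamma$ be the $\beta$-stable decomposition, and let $\sigma=-\langle\cdot,\beta\rangle$.
\begin{enumerate}
\item[(i)] The distinct $\gamma$ which occur can be ordered so as to form an orthogonal sequence. If $\gamma$ occurs and $q(\gamma)<0$, then $n_\gamma=1$.
\item[(ii)] $\SI(\alpha)_\sigma\simeq\bigotimes_\gamma\Sym^{n_\gamma}(\SI(\gamma)_\sigma)$.
\end{enumerate}
\end{thm}

Suppose that $M\perp B$ and that $M'\subseteq M$ satisfies $\langle\dim M',\beta\rangle=0$. Then $M'\perp B$ and $M/M'\perp B$. Hence each $\gamma$ which occurs satisfies $\gamma\perp\beta$. Put $d_\gamma:=N(\gamma,\beta)-1$, which is zero for real $\gamma$. Theorem~\ref{Thm_DW}(ii) and \eqref{eq_DSW} give
\begin{equation}\label{eq_DW}
N(\alpha,\beta)=\prod_{\gamma\ \mathrm{imaginary}}\binom{n_\gamma+d_\gamma}{d_\gamma}.
\end{equation}

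\begin{lemma}\label{Lemma_combination}
Let $\alpha\perp\beta$.
\begin{enumerate}
\item[(i)] The factors of imaginary dimension of a general $M\in\Rep(\alpha)$ are pairwise non-isomorphic.
\item[(ii)] Let $\alpha'=\sum x_\gamma\gamma$, where $x_\gamma\in\ZZ_{\geq0}$ and $\gamma$ runs over the real and isotropic vectors occurring in $\alpha$. Then this expression is the $\beta$-stable decomposition of $\alpha'$. In particular, two nonzero combinations of this kind which are proportional involve the same vectors $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\gamma$ is real, then $\ext(\gamma,\gamma)=0$. The same holds if $\gamma$ is isotropic, as one sees from two non-isomorphic stable representations. Order the vectors as in Theorem~\ref{Thm_DW}(i), and repeat $\gamma$ either $n_\gamma$ times or $x_\gamma$ times. Now apply Lemma~\ref{Lemma_filtration} to the open set where all terms are stable and there are no nonzero maps between different terms of imaginary dimension.
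\end{proof}

\section{The quiver of stable factors}\label{SECTION_LOCAL}

Fix an orthogonal sequence $(\alpha_1,\ldots,\alpha_p)$ for a quiver $Q$, with $p\geq2$. Stability will refer to $\beta:=\alpha_p$. For $i<p$, let $\alpha_i=\sum_\gamma n_{i,\gamma}\gamma$ be the stable decomposition. By Lemma~\ref{Lemma_filtration}, the stable decomposition of $\alpha_I$, for $I\subseteq[p-1]$, has multiplicities $\sum_{i\in I}n_{i,\gamma}$. For each imaginary $\gamma$ occurring in $\alpha_{[p-1]}$, define
$$m^\gamma:=(n_{1,\gamma},\ldots,n_{p-1,\gamma},d_\gamma)\in\ZZ_{\geq0}^p.$$

We define a quiver $\tQ$. It is the local quiver of \cite{LP90,AL03} with its loops removed. It has one \emph{real} vertex for each real $\gamma$ occurring in $\alpha_{[p-1]}$. For each imaginary $\gamma$ and each $i<p$, it has $n_{i,\gamma}$ \emph{imaginary} vertices, which carry the label $i$. Write $\gamma_v$ for the vector attached to a vertex $v$. For $u\neq v$, there are $-\langle\gamma_u,\gamma_v\rangle$ arrows from $u$ to $v$. This number is nonnegative, since there are no nonzero maps between non-isomorphic stable representations. Theorem~\ref{Thm_DW}(i), applied to $\alpha_{[p-1]}$, shows that $\tQ$ has no oriented cycles.

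For $i<p$, define a dimension vector $\tal_i$ of $\tQ$ as follows. It equals $n_{i,\gamma_v}$ at a real vertex $v$. It equals $1$ at the imaginary vertices with label $i$, and $0$ at the other imaginary vertices. Let $\varphi(x):=\sum_vx(v)\gamma_v$, so that $\varphi(\tal_i)=\alpha_i$. The two Euler forms are related by
\begin{equation}\label{eq_forms}
\langle x,y\rangle_{\tQ}=\langle\varphi(x),\varphi(y)\rangle_Q+\sum_{v\ \mathrm{imaginary}}(1-q(\gamma_v))\,x(v)y(v).
\end{equation}
We write $\tilde q$ for the quadratic form of $\tQ$.

\begin{prop}\label{Prop_local}
The sequence $(\tal_1,\ldots,\tal_{p-1})$ is orthogonal. Denote its filtration numbers by $\tilde N_I$. Then the following are true.
\begin{enumerate}
\item[(i)] For every $I\subseteq[p]$, we have
$$N_I=\tilde N_{I\setminus\{p\}}\cdot\prod_{\gamma\ \mathrm{imaginary}}\Mult_I(m^\gamma).$$
\item[(ii)] For $i<p$, we have $\mu(\alpha_i)=\mu(\tal_i)+\sum_\gamma n_{i,\gamma}(1-q(\gamma))$.
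\item[(iii)] $\sum_{\gamma\ \mathrm{isotropic}}d_\gamma\leq\mu(\alpha_p)$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose pairwise non-isomorphic stable representations $T_v$ of dimensions $\gamma_v$. For $u\neq v$, choose a basis of $\Ext(T_u,T_v)$ indexed by the arrows $e:u\to v$ of $\tQ$. Represent the basis element $e$ by linear maps $\xi_e(f):T_u(z)\to T_v(z')$, one for each arrow $f:z\to z'$ of $Q$. For a representation $R$ of $\tQ$, define a representation $\Phi(R)$ of $Q$ by
$$\Phi(R)(z)=\bigoplus_vR(v)\otimes T_v(z),\qquad
\Phi(R)(f)=\sum_v1\otimes T_v(f)+\sum_eR(e)\otimes\xi_e(f).$$
The functor $\Phi$ is exact and sends the simple representation at $v$ to $T_v$. So $\Phi(R)$ is semistable, and $T_v$ appears $\dim R(v)$ times among its factors.

On pairs of simple representations, $\Phi$ is bijective on $\Hom$ and injective on $\Ext$. By the long exact sequences and induction on length, the same holds for all pairs $R,R'$. Suppose that no imaginary vertex lies in the supports of both $R$ and $R'$. Then \eqref{eq_forms} shows that $\Ext(R,R')$ and $\Ext(\Phi(R),\Phi(R'))$ have the same dimension, so $\Phi$ identifies them. Another induction on length now gives the following statement.

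\smallskip
$(*)$ If the factors of a semistable representation $M$ are among the $T_v$, and each $T_v$ with $v$ imaginary appears at most once, then $M\simeq\Phi(R)$ for some $R$.
\smallskip

Statement $(*)$ also applies to the semistable subrepresentations of such an $M$. Since $\Phi$ is exact and fully faithful, they correspond bijectively to the subrepresentations of $R$.

Let $I\subseteq[p-1]$. By Lemma~\ref{Lemma_filtration}, there is a nonempty open set $U\subseteq\Rep(\alpha_I)$, closed under isomorphism, with the following properties. Each $M\in U$ has exactly $N_I$ filtrations of type $(\alpha_i)_{i\in I}$. In each of them, the subquotient indexed by $i$ is semistable and has $n_{i,\gamma}$ factors of dimension $\gamma$. Finally, $\dim\End(M)$ takes its general value.

Take a general $M\in U$. By Lemma~\ref{Lemma_combination}(i), we may choose the $T_v$ so that those with $\tal_I(v)>0$ are the factors of $M$. By $(*)$, we have $M\simeq\Phi(R)$ with $\dim R=\tal_I$. As $U$ is open, $\Phi(R)\in U$ for general $R\in\Rep(\tal_I)$.

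Fix such a general $R$. The filtrations of $\Phi(R)$ of type $(\alpha_i)_{i\in I}$ correspond to the filtrations of $R$ whose type $(x_i)_{i\in I}$ has the following form. At real vertices, $x_i$ agrees with $\tal_i$. For each imaginary $\gamma$, the vector $x_i$ equals $1$ at exactly $n_{i,\gamma}$ of the vertices $v$ with $\gamma_v=\gamma$ and $\tal_I(v)=1$. There are $\prod_\gamma\Mult_I(m^\gamma)$ such types. A permutation of the vertices which preserves $v\mapsto\gamma_v$ extends to an automorphism of $\tQ$. Hence $R$ has the same number of filtrations of each of these types, and this number is positive.

For $I=\{i<j\}$, Schofield's theorem gives $\ext(\tal_i,\tal_j)=0$. Also $\langle\tal_i,\tal_j\rangle=0$ by \eqref{eq_forms}. So the sequence $(\tal_i)$ is orthogonal, and the count above proves (i) when $p\notin I$. By \eqref{eq_merge} and \eqref{eq_DW},
$$N_{I\cup\{p\}}=N_I\cdot N(\alpha_I,\beta)=N_I\cdot\prod_{\gamma\ \mathrm{imaginary}}\binom{\sum_{i\in I}n_{i,\gamma}+d_\gamma}{d_\gamma}.$$
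This proves the remaining case of (i).

For $I=\{i\}$, we have $\End(R)\simeq\End(\Phi(R))$, and both spaces have their general dimension. Part (ii) follows from \eqref{eq_mu} and \eqref{eq_forms}.

For (iii), let $\kappa$ be the sum of the distinct isotropic $\gamma$. By Lemma~\ref{Lemma_combination}(ii), \eqref{eq_DSW} and \eqref{eq_DW},
\begin{equation}\label{eq_hilbert}
\dim\SI(\beta)_{t\langle\kappa,\cdot\rangle}=N(t\kappa,\beta)=\prod_{\gamma\ \mathrm{isotropic}}\binom{t+d_\gamma}{d_\gamma}.
\end{equation}
This is the Hilbert function of a finitely generated graded domain. So the ratios of elements of equal degree form a field of transcendence degree $\sum d_\gamma$. These ratios are invariant rational functions on $\Rep(\beta)$, and therefore $\sum d_\gamma\leq\mu(\beta)$.
\end{proof}

\begin{lemma}\label{Lemma_order}
Let $i<j<p$. Let $\gamma$ occur in $\alpha_i$, and let $\gamma'$ occur in $\alpha_j$. Suppose that each of $\gamma,\gamma'$ is either imaginary or occurs in only one of $\alpha_i,\alpha_j$. Then $\langle\gamma,\gamma'\rangle=0$.
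\end{lemma}

\begin{proof}
There are vertices $u,v$ of $\tQ$ with $\gamma_u=\gamma$ and $\gamma_v=\gamma'$ such that $\tal_i(u)>0=\tal_j(u)$ and $\tal_j(v)>0=\tal_i(v)$. Since $\tal_i\perp\tal_j$, a general $R\in\Rep(\tal_i+\tal_j)$ has a subrepresentation which contains $R(u)$ and vanishes at $v$. An arrow $u\to v$ would act on $R$ by a nonzero map, so there is no such arrow.
\end{proof}

The next lemma is the source of the noncrossing property.

\begin{lemma}\label{Lemma_key}
Let $(\beta_1,\beta_2,\beta_3)$ be an orthogonal sequence for any quiver, with $N(\beta_1,\beta_3)>1$. Let $v$ be a vertex with $\beta_2(v)>0$ and $\beta_1(v)=\beta_3(v)=0$. Then there are nonzero dimension vectors $\eta\leq\beta_1$ and $\zeta\leq\beta_2$ such that
$$q(\eta)\leq0,\qquad q(\zeta)\leq1,\qquad\zeta(v)>0,\qquad\langle\eta,\zeta\rangle=\langle\zeta,\eta\rangle=0.$$
\end{lemma}

\begin{proof}
We use $\beta_3$-stability. By \eqref{eq_DW}, some imaginary vector $\eta$ occurs in $\beta_1$. Some vector $\zeta$ with $\zeta(v)>0$ occurs in $\beta_2$, and it cannot occur in $\beta_1$. Lemma~\ref{Lemma_order}, applied to $(\beta_1,\beta_2,\beta_3)$, gives $\langle\eta,\zeta\rangle=0$.

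Let $P_v$ be the projective representation with $\Hom(P_v,M)=M(v)$. Since $\beta_3(v)=0$, we have $P_v\perp B$ for all $B\in\Rep(\beta_3)$. Hence $P_v$ is semistable. Let $Z$ be stable of dimension $\zeta$. There is a nonzero map $P_v\to Z$. It is surjective, and its kernel $K$ is semistable.

Since $\eta$ is imaginary, there is a stable representation $H$ of dimension $\eta$ which is not a factor of $K$. Then $\Hom(K,H)=0$. This space surjects onto $\Ext(Z,H)$, because $P_v$ is projective. Also $\Hom(Z,H)=0$, as $Z$ and $H$ are stable and not isomorphic. Hence $\langle\zeta,\eta\rangle=0$.
\end{proof}

\begin{definition}
A quiver is \textbf{Lorentzian} if there is no two-dimensional real subspace on which $q\leq0$.
\end{definition}

Star quivers are Lorentzian. Indeed, removing $o$ leaves a union of Dynkin quivers of type A, so $q$ is positive definite on the hyperplane $x(o)=0$.

In a Lorentzian quiver, let $x,y$ be nonzero vectors with $q(x)\leq0$, $q(y)\leq0$ and $\langle x,y\rangle=\langle y,x\rangle=0$. Then $q\leq0$ on their span, and it follows that
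\begin{equation}\label{eq_lorentz}
x\text{ and }y\text{ are proportional, and }q(x)=q(y)=0.
\end{equation}

\begin{prop}\label{Prop_noncrossing}
Suppose that $Q$ is Lorentzian. Then the following are true.
\begin{enumerate}
\item[(i)] The quiver $\tQ$ is Lorentzian.
\item[(ii)] The vectors $m^\gamma$ form a noncrossing family.
\item[(iii)] If $i<j<k<p$ and an imaginary vector occurs in $\alpha_j$, then $\tilde N_{\{i,k\}}=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\tilde q\leq0$ on a plane. By \eqref{eq_forms}, we have $q\circ\varphi\leq0$ on this plane. So it contains some $x\neq0$ with $\varphi(x)=0$. Since $\tilde q(x)\leq0$, equation \eqref{eq_forms} shows that $x$ vanishes at all imaginary vertices. It then shows that $\langle x,y\rangle_{\tQ}=0$ for every $y$. This is impossible, because the Euler form of $\tQ$ has a unitriangular matrix. This proves (i).

For (ii), let $\gamma\neq\gamma'$ be imaginary. If $\langle\gamma,\gamma'\rangle=\langle\gamma',\gamma\rangle=0$, then $\gamma$ and $\gamma'$ are isotropic and proportional by \eqref{eq_lorentz}. This contradicts Lemma~\ref{Lemma_combination}(ii). So we may assume that $\langle\gamma,\gamma'\rangle\neq0$. Let $i$ be the smallest index such that $\gamma$ occurs in $\alpha_i$. The support of $m^\gamma$ lies in $[i,p]$. By Lemma~\ref{Lemma_order}, the support of $m^{\gamma'}$ is disjoint from $(i,p)$.

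For (iii), let $v$ be an imaginary vertex with label $j$, and suppose that $\tilde N_{\{i,k\}}>1$. Apply Lemma~\ref{Lemma_key} to the sequence $(\tal_i,\tal_j,\tal_k)$ for $\tQ$. We obtain vectors $\eta\leq\tal_i$ and $\zeta\leq\tal_j$, whose supports have no imaginary vertex in common. By \eqref{eq_forms}, both Euler pairings between $\varphi(\eta)$ and $\varphi(\zeta)$ vanish. Moreover,
\begin{align*}
q(\varphi(\eta))&=\tilde q(\eta)-\sum_{u\ \mathrm{imaginary}}(1-q(\gamma_u))\,\eta(u)^2\leq0,\\
q(\varphi(\zeta))&=\tilde q(\zeta)-\sum_{u\ \mathrm{imaginary}}(1-q(\gamma_u))\,\zeta(u)^2\leq0,
\end{align*}
where the second inequality uses $\tilde q(\zeta)\leq1$ and $\zeta(v)>0$. By \eqref{eq_lorentz}, both inequalities are equalities, and $\varphi(\eta)$ is proportional to $\varphi(\zeta)$. The first equality shows that $\eta$ is supported on real vertices. The second shows that $v$ is the only imaginary vertex in the support of $\zeta$, and that $\gamma_v$ is isotropic. This contradicts Lemma~\ref{Lemma_combination}(ii).
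\end{proof}

\begin{thm}\label{Thm_quiver}
Let $(\alpha_1,\ldots,\alpha_p)$ be an orthogonal sequence for a quiver $Q$. There is a finite family $\M$ in $\ZZ_{\geq0}^p$, with a subfamily $\M_0\supseteq\M_{\geq3}$, such that the following are true.
\begin{enumerate}
\item[(i)] $N_I=\prod_{m\in\M}\Mult_I(m)$ for all $I\subseteq[p]$.
\item[(ii)] If $Q$ is Lorentzian, then $\M$ is noncrossing.
\item[(iii)] $\sum_{m\in\M_0}m_i\leq\mu(\alpha_i)$ for all $i$. If $\mu(\alpha_i)\leq1$ for all $i$, then $\M_0=\M$.
\end{enumerate}
\end{thm}

\begin{proof}
We use induction on $p$, for all quivers at once. For $p=1$, take the empty family. For $p\geq2$, let $\tilde\M_0\subseteq\tilde\M$ be the families for $(\tal_1,\ldots,\tal_{p-1})$, with a zero appended to each vector. Let $\M$ consist of $\tilde\M$ and all the vectors $m^\gamma$. Let $\M_0$ consist of $\tilde\M_0$ and the $m^\gamma$ with $\gamma$ isotropic. If $q(\gamma)<0$, then $m^\gamma$ has at most two nonzero entries by Theorem~\ref{Thm_DW}(i). Hence $\M_0\supseteq\M_{\geq3}$.

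Part (i) follows from Proposition~\ref{Prop_local}(i). The inequality in (iii) follows from parts (ii) and (iii) of that proposition. Suppose that all $\mu(\alpha_i)\leq1$. Then Proposition~\ref{Prop_local}(ii) shows that no $\gamma$ has $q(\gamma)<0$, and that all $\mu(\tal_i)\leq1$. So $\M_0=\M$.

Now let $Q$ be Lorentzian. By Proposition~\ref{Prop_noncrossing}(i),(ii) and induction, it remains to compare a vector $m\in\tilde\M$ with a vector $m^\gamma$. We may assume that the support of $m$ has at least two elements. Let $i$ and $k$ be the smallest and the largest of them. Then $\tilde N_{\{i,k\}}\geq\binom{m_i+m_k}{m_i}>1$. By Proposition~\ref{Prop_noncrossing}(iii), the support of $m^\gamma$ is disjoint from $(i,k)$.
\end{proof}

\subsection*{Proof of Theorem \ref{Thm_main}:}
Apply Theorem~\ref{Thm_quiver} to the sequence \eqref{eq_dictionary} for the star quiver. By Proposition~\ref{Prop_dictionary}, this sequence is orthogonal and $N_I=c_I$. Since $\mu(\alpha_i)=\mu_i$, we obtain (i), (ii) and (iii). A vector with at most two nonzero entries contributes the same factor to $c$ and to $\prod c_{i,j}$. This gives \eqref{eq_corrected}. \hfill$\Box$

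\section{Structure coefficients}\label{SECTION_COEFF}

In this section we construct the triples of Theorem~\ref{Thm_converse}, adding one polygon at a time. We then prove the corollaries and describe the Horn recursion for $\M_{\geq3}$.

\begin{lemma}\label{Lemma_delete}
Let $(\alpha_1,\ldots,\alpha_p)$ be orthogonal, and suppose that $\mu(\alpha_i)=0$. Then $N(\alpha_1,\ldots,\alpha_p)$ does not change if $\alpha_i$ is deleted, or if it is merged with an adjacent term.
\end{lemma}

\begin{proof}
By \eqref{eq_DSW}, we have $N_{\{i,j\}}=1$ for all $j\neq i$. So in Theorem~\ref{Thm_quiver}, every vector with $m_i\neq0$ has support $\{i\}$. This proves the first claim. The second follows from \eqref{eq_merge}.
\end{proof}

We now work with the star quiver with three arms of length $\ell$. For $l\in[\ell]$, abbreviate $E_l:=E_{(\ell+1-l,\,l,\,l)}$ and $\epsilon_l:=\dim E_l$. We have $\Ext(E_l,E_l)=0$, so $\mu(t\epsilon_l)=0$ for all $t\geq0$.

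Let $l'<l$. There are no nonzero maps between $E_l$ and $E_{l'}$ in either direction. By \eqref{eq_points}, we have $\Ext(E_l,E_{l'})=0$ and $\Ext(E_{l'},E_l)=\CC$. Let $0\to E_l\to X\to E_{l'}\to0$ be a nonsplit extension. The connecting map $\Hom(E_l,E_l)\to\Ext(E_{l'},E_l)$ is bijective, so $X\perp E_l$. Thus
\begin{equation}\label{eq_mutation}
\epsilon_l\perp\epsilon_{l'}\quad\text{and}\quad(\epsilon_{l'}+\epsilon_l)\perp\epsilon_l\qquad\text{for }l'<l.
\end{equation}
The next lemma is a version of the usual mutation of exceptional sequences (see \cite[Section 2]{DW11}).

\begin{lemma}\label{Lemma_insert}
Let $(\alpha_1,\ldots,\alpha_p)$ be an orthogonal sequence of nonnegative integer combinations of $\epsilon_1,\ldots,\epsilon_{l-1}$, and let $i\in[p]$. Put $\alpha'_h=\alpha_h+\alpha_h(o)\epsilon_l$ for $h\leq i$, and $\alpha'_h=\alpha_h$ for $h>i$. Then
$$(\alpha'_1,\ldots,\alpha'_i,\ \epsilon_l,\ \alpha'_{i+1},\ldots,\alpha'_p)$$
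is orthogonal. The sequences $(\alpha_h)$ and $(\alpha'_h)$ have the same numbers $N_I$.
\end{lemma}

\begin{proof}
By \eqref{eq_mutation}, we have $\epsilon_l\perp\alpha_h$ for all $h$, and $\alpha'_h\perp\epsilon_l$ for $h\leq i$. Taking sums gives the first claim. It also shows that, for $h\leq i$, the sequence
$$(\alpha'_1,\ldots,\alpha'_{h-1},\ \alpha_h(o)\epsilon_l,\ \alpha_h,\ldots,\alpha_p)$$
is orthogonal. By Lemma~\ref{Lemma_delete}, deleting the term $\alpha_h(o)\epsilon_l$ gives the same number $N$ as merging it with $\alpha_h$. The same holds for subsequences. So we can replace $\alpha_h$ by $\alpha'_h$, for $h=1,\ldots,i$ in turn, without changing any $N_I$.
\end{proof}

\begin{lemma}\label{Lemma_delta}
Let $\delta=\epsilon_l+\epsilon_{l+1}+\epsilon_{l+2}$ and $m\in\ZZ_{\geq0}^p$. Then $(m_1\delta,\ldots,m_p\delta)$ is orthogonal, and $N(m_1\delta,\ldots,m_p\delta)=\Mult_{[p]}(m)$.
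\end{lemma}

\begin{proof}
A general representation of dimension $\delta$ consists of three complete flags in $\CC^3$, so $\mu(\delta)=1$. The triple associated to $(\delta,\delta)$ has $w^k=(2,4,6,1,3,5)$ for all $k$. By Proposition~\ref{Prop_dictionary}, we have $\delta\perp\delta$ and $N(\delta,\delta)=c_{21,21}^{321}=2$.

Apply Theorem~\ref{Thm_quiver} to the sequence of $t\geq2$ copies of $\delta$. By part (iii), the members of $\M$ have entries in $\{0,1\}$ and disjoint supports. Every pair of indices lies in one of the supports, because $N(\delta,\delta)=2$. So the only nonzero member is $(1,\ldots,1)$, and $N(\delta,\ldots,\delta)=t!$. The lemma now follows from \eqref{eq_merge}.
\end{proof}

\subsection*{Proof of Theorem \ref{Thm_converse}:}
Let $p=r+1$. Remove any zero vectors from $\M$ and add the $p$ unit vectors. The family stays noncrossing, and the products $\prod_m\Mult_I(m)$ do not change. Order the members by decreasing value of $\max C-\min C$, where $C$ is the support. In a tie, put smaller supports first.

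Let $C$ be the support of a member, with $i=\min C$ and $j=\max C$. We claim that every earlier support $C'$ is disjoint from $(i,j)$. Suppose that $h\in C'\cap(i,j)$, and put $x=\min C'$ and $y=\max C'$. Since $C$ and $C'$ are noncrossing, $C$ is disjoint from $(x,y)$. As $i<h\leq y$ and $x\leq h<j$, we get $i\leq x$ and $y\leq j$. The ordering then forces $x=i$ and $y=j$. So $C=\{i,j\}$ while $|C'|\geq3$, contrary to the rule for ties. This proves the claim.

Take $\ell=3|\M|$. For $k=0,\ldots,|\M|$, we construct an orthogonal sequence $(\alpha_1,\ldots,\alpha_p)$ with three properties:
\begin{enumerate}
\item[(a)] each $\alpha_h$ is a nonnegative integer combination of $\epsilon_1,\ldots,\epsilon_{3k}$;
\item[(b)] $\alpha_h\neq0$ exactly when $h$ lies in one of the first $k$ supports;
\item[(c)] each $N_I$ is the product of $\Mult_I(m)$ over the first $k$ members.
\end{enumerate}
For $k=0$, take the zero sequence.

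Suppose that the sequence for $k$ is given. Let $m$ be the next member, and let $i\leq j$ be the smallest and largest elements of its support. By the claim, $\alpha_h=0$ for $i<h<j$. Apply Lemma~\ref{Lemma_insert} three times, inserting each new vector directly after the $i$th term. We obtain an orthogonal sequence
$$(\alpha'_1,\ldots,\alpha'_i,\ \epsilon_{3k+3},\epsilon_{3k+2},\epsilon_{3k+1},\ \alpha'_{i+1},\ldots,\alpha'_p).$$
Here $(\alpha'_h)$ has the same numbers $N_I$ and the same zero terms as $(\alpha_h)$.

Let $\delta=\epsilon_{3k+1}+\epsilon_{3k+2}+\epsilon_{3k+3}$. Then $t\delta$ is obtained by merging the three terms $t\epsilon_{3k+3},t\epsilon_{3k+2},t\epsilon_{3k+1}$. So \eqref{eq_merge} and Lemma~\ref{Lemma_delete} give the following statement.

\smallskip
$(**)$ The term $t\delta$ can be deleted from any subsequence of
$$(\alpha'_1,\ldots,\alpha'_i,\ t\delta,\ \alpha'_{i+1},\ldots,\alpha'_p)$$
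without changing its number $N$.
\smallskip

By Lemma~\ref{Lemma_delta}, the sequence
\begin{equation}\label{eq_fine}
(\alpha'_1,\ldots,\alpha'_i,\ m_i\delta,\ldots,m_j\delta,\ \alpha'_{i+1},\ldots,\alpha'_p)
\end{equation}
is orthogonal. Fix $I\subseteq[p]$, and keep only the terms $\alpha'_h$ and $m_h\delta$ with $h\in I$. We compute the number $N$ of this subsequence in two ways.

First merge all the multiples of $\delta$. By \eqref{eq_merge}, Lemma~\ref{Lemma_delta} and $(**)$, the number is $N_I\cdot\Mult_I(m)$.

Next, note that once zero terms are dropped from \eqref{eq_fine}, the terms $\alpha'_h$ and $m_h\delta$ are adjacent whenever both are present. Merging these pairs gives the orthogonal sequence $(\alpha'_h+m_h\delta)_{h\in I}$. By $(**)$, each merged pair contributes the factor $1$ in \eqref{eq_merge}. Hence the sequence $(\alpha'_h+m_h\delta)_{h\in[p]}$ has the three properties for $k+1$.

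For $k=|\M|$, all $\alpha_h$ are nonzero and increasing. Proposition~\ref{Prop_dictionary} gives the required triple. \hfill$\Box$

\subsection*{Proof of Corollary \ref{Cor_general}:}
The number $\Mult_{[r+1]}(m)$ counts the words with $m_i$ letters equal to $i$. Such a word is determined by its restrictions to pairs of letters. Hence
\begin{equation}\label{eq_words}
\Mult_{[r+1]}(m)\leq\prod_{i<j}\binom{m_i+m_j}{m_i}.
\end{equation}
Equality holds if at most two letters appear. If three letters $i,j,k$ appear, then no word has all $i$ before all $j$, all $j$ before all $k$, and all $k$ before all $i$. So in this case the inequality is strict. Theorem~\ref{Thm_main}(i) now gives the upper bound in (i).

For the lower bound, we may assume that $F$ is a spanning tree. List its vertices so that each one after the first is adjacent to exactly one earlier vertex, and insert the letters into a word in this order. If $j$ is adjacent to the earlier vertex $i$, there are at least $\binom{m_i+m_j}{m_j}$ ways to insert the letters $j$. Taking the product over $j$ and over $m\in\M$ proves (i).

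By \eqref{eq_words}, equation \eqref{eq_KP} holds exactly when $\M_{\geq3}$ is empty. In the same way, $c_{\{i,j,k\}}=c_{i,j}c_{i,k}c_{j,k}$ holds exactly when no support contains $\{i,j,k\}$. This gives the first claim of (ii). If $s=3$ and $b_i\leq2$, then $\mu_i=0$. So the second claim follows from Theorem~\ref{Thm_main}(iii).

In (iii), some support contains $\{i,k\}$ and some support contains $\{j,l\}$. Two such sets are never noncrossing, so they belong to the same member of $\M$. This proves the first claim. Hence, if \eqref{eq_KP} holds, the pairs with $c_{i,j}>1$ are sides and noncrossing diagonals of an $(r+1)$-gon. There are at most $2(r+1)-3$ of these.

Finally, a noncrossing family in $\ZZ_{\geq0}^3$ has at most one member $(x,y,z)$ with three nonzero entries. Part (iv) is then \eqref{eq_corrected}, where we take $x=y=z=0$ if there is no such member. \hfill$\Box$

\subsection*{Proof of Corollary \ref{Cor_small}:}
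In both cases all $\mu_i\leq1$. By Theorem~\ref{Thm_quiver}, the members of $\M$ have entries in $\{0,1\}$, and their supports are disjoint and noncrossing. The nonempty supports, together with the remaining singletons, form the required partition. It follows that $c\leq(r+1)!$. By Lemma~\ref{Lemma_delta}, the sequence $(\delta,\ldots,\delta)$ attains this bound with $s=3$ and all $b_i=3$. \hfill$\Box$

\subsection{A Horn recursion for the correction factor}\label{SUB_HORN}
Let $\alpha\perp\beta$. The quiver form of Horn's inequalities is
\begin{equation}\label{eq_horn}
\langle\alpha',\beta\rangle\geq0\qquad\text{for all }0\leq\alpha'\leq\alpha\text{ with }\ext(\alpha',\alpha-\alpha')=0.
\end{equation}
By \cite[Theorem 5.4]{Sc92}, the condition $\ext(\alpha',\alpha-\alpha')=0$ is equivalent to the inequalities \eqref{eq_horn} for the pair $(\alpha',\alpha-\alpha')$. So the list is determined recursively.

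If $\alpha\neq0$ and \eqref{eq_horn} is strict for all $\alpha'\neq0,\alpha$, then a general representation of dimension $\alpha$ is $\beta$-stable. Suppose instead that equality holds for some $\alpha'\neq0,\alpha$. Then $\alpha'\perp\beta$ and $(\alpha-\alpha')\perp\beta$. By Lemma~\ref{Lemma_filtration}, the stable decomposition of $\alpha$ is the sum of those of $\alpha'$ and $\alpha-\alpha'$. This recursion computes the numbers $n_{i,\gamma}$, and with them the quiver $\tQ$ and the vectors $\tal_i$.

To find $\M_{\geq3}$, it remains to compute $d_\gamma$ for isotropic $\gamma$. As in \eqref{eq_hilbert}, it is the degree of the polynomial $t\mapsto\dim\SI(\beta)_{t\langle\gamma,\cdot\rangle}$. It is therefore the dimension of King's moduli space of representations of dimension $\beta$ for the weight $\langle\gamma,\cdot\rangle$. A point of this space is a multiset of stable factors~\cite{Ki94}. Hence
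$$d_\gamma=\sum_\eta n_\eta\,(1-q(\eta)),$$
where $\beta=\sum n_\eta\eta$ is the $\gamma$-stable decomposition of $\beta$ for the opposite quiver. This decomposition is given by the same recursion. Thus the ratio $c/\prod c_{i,j}$ in \eqref{eq_corrected} is obtained from Horn's inequalities and the Euler form alone.

\end{document}
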